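\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}

\title[A short proof of the linear range for the MDS conjecture]{A short proof of the
linear-in-$q$ range for the MDS conjecture in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E21, 94B05; Secondary 05B20}
\keywords{MDS conjecture, arcs, inclusion operators, $p$-complexes, exterior algebra}

\begin{document}
\begin{abstract}
For $q$ a power of an odd prime $p$, Fan recently established the MDS
conjecture over $\F_q$ in all dimensions $k$ with
\[
 2\leqslant\min\{k,\,q+2-k\}\leqslant\frac{(p-2)q+6p-10}{2p-3}.
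\]
We give a short, self-contained proof in the same range.

An arc of size $q+2$ yields a nonzero solution of a system of determinant
relations. We observe that such a solution is already a cycle in Fan's
exterior complex, and one induction along that complex shows that it is zero.
This removes the matching relations and the nested descents of the original
proof. The same argument gives Fan's full-row-rank theorem for Chowdhury's
matrices.
\end{abstract}
\maketitle

\section{Introduction}

The MDS conjecture predicts how long a linear code meeting the Singleton
bound can be. We work with its geometric form. An \emph{arc} of dimension $k$
over a field $\F$ is a finite family of at least $k$ vectors in a
$k$-dimensional $\F$-vector space, any $k$ of which form a basis. Arcs over
$\F_q$ are the families of columns of generator matrices of MDS codes. For odd
$q$ and $2\leqslant k\leqslant q$, the conjecture says that their largest
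size is $q+1$. The survey \cite{BL19} gives the background.

Let $p$ be the characteristic of $\F_q$. Ball \cite{Ball12} settled the
dimensions $k\leqslant p$, and hence all prime fields. For $q>p$, Ball and
De~Beule \cite{BDB12} reached $k\leqslant2p-2$. For fixed odd $p$, results of
Voloch \cite{Voloch91} and of Ball and Lavrauw \cite{BL18} on planar arcs give
ranges of order $\sqrt q$. The case of even $q$ is treated in a recent
preprint of Chen and Huang \cite{CH26}, who also report independent work of
Kumar. In odd characteristic, the first range linear in $q$ for fixed $p$ is
due to Fan \cite[Theorem~1.1]{Fan26}. Our purpose is to prove this theorem
more simply.

\begin{theorem}[Fan]\label{thm:main}
For an odd prime $p$ and a power $q$ of $p$, put
\[
 B(p,q):=\left\lfloor\frac{(p-2)q+6p-10}{2p-3}\right\rfloor .
\]
If $2\leqslant k\leqslant B(p,q)$ or $q+2-B(p,q)\leqslant k\leqslant q$, then
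the largest arcs of dimension $k$ over $\F_q$ have exactly $q+1$ elements.
\end{theorem}

The threshold comes from the work of Ball \cite{Ball18} and Chowdhury
\cite{Chowdhury16}. Using Segre's lemma of tangents, they showed that a large
arc gives a left-kernel vector of an inclusion matrix weighted by
determinants. They also conjectured when no such vector exists
(\cite[Conjecture~1]{Ball18}, \cite[Conjecture~1.9]{Chowdhury16}). Fan proved
these conjectures over every field of positive characteristic. We know of no
other earlier proof of Theorem~\ref{thm:main}.

Fan's argument projects the arc and replaces the kernel equations by
alternating sums over matchings. The vanishing of these sums allows
contributions from many inclusion maps at once. Two further descents, one with
a nested induction, are then needed to remove them
\cite[Lemmas~3.6 and~4.1]{Fan26}. The new point here is that the equations
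need not be replaced. A kernel vector is itself an element of the top term of
an exterior complex on the dual arc, and both the boundary map and the one-step
inclusion operator annihilate it. We can therefore omit the matchings, the
integral basis for inclusion matrices, and the whole chain formed by
Theorem~3.1, Lemmas~3.4, 3.6 and~4.1, and Theorem~4.2 of \cite{Fan26}.

Three ideas that we keep are Fan's: the exterior complex with its exactness on
independent sets, the bound for its quotient term, and the alternation between
$d$ and $d^{p-1}$ along it \cite[Lemmas~3.2, 3.3 and~3.5]{Fan26}. We express
the last two through one numerical notion of exactness, which reduces each to a
few lines. Everything we use is proved below.

Section~\ref{sec:inclusion} introduces this notion and establishes it for the
inclusion operator on subsets. Section~\ref{sec:vanishing} proves the
vanishing theorem for determinant relations, and records the rank theorem for
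Chowdhury's matrices as a by-product. These two sections apply to any field of
positive characteristic. Section~\ref{sec:finite} writes down a nonzero
solution of the relations over $\F_q$ and deduces Theorem~\ref{thm:main}. The
explicit formula replaces the construction from \cite{BL19} that is quoted at
this stage in \cite{Fan26}.

\section{Exactness of inclusion operators}\label{sec:inclusion}

In this section and the next, $\F$ is any field of characteristic $p>0$. We
give the definitions and then prove Proposition~\ref{prop:exact}, which
contains all the homological algebra we need.

A \emph{$p$-complex} is a graded $\F$-vector space
$M=\bigoplus_{a\in\mathbb Z}M^a$ with a linear map $d$ that raises degrees by
one and satisfies $d^p=0$. A \emph{subcomplex} is a graded subspace stable
under $d$. For an integer $m$, we call $M$ \emph{$m$-exact} if
\begin{equation}\label{eq:exact}
 f\in M^a,\quad d^sf=0\quad\Longrightarrow\quad f\in d^{p-s}M^{a+s-p}
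\end{equation}
whenever $0\leqslant s\leqslant p$ and $2a+s\leqslant m$. The implication is
trivial for $s=0$ and $s=p$. The property is preserved by taking direct sums
and by decreasing $m$. Raising all degrees by $j$ turns an $m$-exact complex
into an $(m+2j)$-exact one.

For a finite set $X$, let
\[
 A(X):=\F[t_x:x\in X]/(t_x^2:x\in X),
\]
graded by degree, and let $d$ be multiplication by $\sum_{x\in X}t_x$. This is
a $p$-complex, since $(\sum t_x)^p=\sum t_x^p=0$. On the basis
$t_T:=\prod_{x\in T}t_x$, $T\subseteq X$, the map $d$ is the inclusion
operator $t_T\mapsto\sum_{x\notin T}t_{T\cup\{x\}}$.

\begin{proposition}\label{prop:exact}
Let $L$ be a subcomplex of a $p$-complex $M$, and let $X$ be a finite set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L$ and $M/L$ are $m$-exact, then $M$ is $m$-exact.
\item If $M$ is $m$-exact and $M/L$ is $(m-p)$-exact, then $L$ is $m$-exact.
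\item The complex $A(X)$ is $|X|$-exact.
\end{enumerate}
\end{proposition}

These facts are known. The first two are instances of the long exact sequence
for $p$-complexes; see \cite{DV98}. The third belongs to the modular homology
of the Boolean algebra \cite{MS96,BJS98}; compare
\cite[Proposition~2.1(i),(ii)]{Fan26}.

\begin{proof}
(i) Let $f\in M^a$, with $d^sf=0$ and $2a+s\leqslant m$. Exactness of $M/L$
gives $g\in M^{a+s-p}$ with $f-d^{p-s}g\in L$. This difference is killed by
$d^s$, so it lies in $d^{p-s}L^{a+s-p}$.

(ii) Let $f\in L^a$, with $d^sf=0$ and $2a+s\leqslant m$. Write $f=d^{p-s}g$
with $g\in M^{a+s-p}$. The class of $g$ in $M/L$ is killed by $d^{p-s}$, and
$2(a+s-p)+(p-s)\leqslant m-p$. Hence $g-d^sh\in L$ for some $h\in M^{a-p}$,
and $f=d^{p-s}(g-d^sh)$.

(iii) Let $1\leqslant s\leqslant p-1$ and $2a+s\leqslant|X|$. We use induction
on $|X|$. If $X$ is empty, then $a<0$ and there is nothing to prove. Otherwise
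write $X=Y\sqcup\{x\}$, $t=t_x$ and $\ell=\sum_{y\in Y}t_y$, so that
$d^i=\ell^i+it\ell^{i-1}$ for $i\geqslant1$. Suppose $d^s(f+tg)=0$, where
$f,g\in A(Y)$ have degrees $a$ and $a-1$. This means that
\[
 \ell^sf=0,\qquad s\ell^{s-1}f+\ell^sg=0.
\]
Thus $\ell^{s+1}g=0$. Since $2(a-1)+(s+1)\leqslant|Y|$, induction gives
$g=\ell^{p-s-1}g'$ with $g'\in A(Y)$. Adding
$s^{-1}d^{p-s}g'=s^{-1}\ell^{p-s}g'-tg$ to $f+tg$, we may assume that $g=0$.
Then $\ell^{s-1}f=0$. Since $2a+(s-1)\leqslant|Y|$, induction gives
$f=\ell^{p-s+1}f'$ with $f'\in A(Y)$, and
\[
 d^{p-s}\bigl((\ell+st)f'\bigr)
 =(\ell^{p-s}-st\ell^{p-s-1})(\ell+st)f'=f.\qedhere
\]
\end{proof}

\section{Vanishing of determinant relations on arcs}\label{sec:vanishing}

Let $(w_x)_{x\in X}$ be an arc of size $n$ in an $r$-dimensional $\F$-vector
space $W$. A \emph{dependency} is a function $c:X\to\F$ with
$\sum_xc(x)w_x=0$. The dependencies form a space of dimension $n-r$, and a
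nonzero one is nonzero at $r+1$ or more indices. Write a basis of this space as
the rows of a matrix. Its columns then form an arc of size $n$ and dimension
$n-r$, the \emph{dual arc}. The dependencies of either arc are the functions
obtained by evaluating linear forms on the other.

Write $\binom Xj$ for the set of $j$-subsets of $X$. For each
$T\in\binom X{r+1}$, choose a nonzero dependency $c_T$ vanishing outside $T$.
It is unique up to a scalar, and $c_T(u)\ne0$ for all $u\in T$. The following
theorem, a dual form of \cite[Theorem~4.4]{Fan26}, is the only result of this
section needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:vanishing}
Let $1\leqslant e\leqslant r+1$, and assume that
\begin{equation}\label{eq:bounds}
 2r+3\leqslant n+e,\qquad 2r+3\leqslant r-e+(e+1)p.
\end{equation}
If scalars $\lambda_T$, $T\in\binom X{r+1}$, satisfy
\begin{equation}\label{eq:relations}
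 \sum_{T\in\binom R{r+1}}\lambda_T\prod_{u\in U}c_T(u)=0
 \qquad\text{for all }R\in\tbinom X{r+2}\text{ and }U\in\tbinom Re,
\end{equation}
then every $\lambda_T$ is zero.
\end{theorem}

\subsection{The exterior complex}

In this subsection $(w_x)_{x\in X}$ may be any family of $n$ vectors spanning
$W$. Order $X$. For $U\subseteq X$, let $W_U$ be the span of the vectors
$w_u$, $u\in U$, and let $w_U$ be their exterior product in increasing order.
For $T\subseteq X$, put
\[
 P_j(T):=\bigoplus_{U\in\binom Tj}\Lambda^{e-j}(W/W_U)
 \quad(0\leqslant j\leqslant e),
 \qquad P_{-1}(T):=\Lambda^e(W/W_T).
\]
Let $P_j:=\bigoplus_{T\subseteq X}P_j(T)$, with $P_j(T)$ in degree $|T|$. We
write $[T,U,\omega]$ for the image of $\omega\in\Lambda^{e-j}W$ in the summand
of $P_j(T)$ indexed by $U$, and $[T,\omega]$ for the image of
$\omega\in\Lambda^eW$ in $P_{-1}(T)$. Define $d:P_j\to P_j$ and
$\partial:P_j\to P_{j-1}$ by
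\begin{align*}
 d[T,U,\omega]&:=\sum_{x\notin T}[T\cup\{x\},U,\omega],&
 d[T,\omega]&:=\sum_{x\notin T}[T\cup\{x\},\omega],\\
 \partial[T,U,\omega]&:=\sum_{u\in U}[T,U\setminus\{u\},w_u\wedge\omega]
 \quad(U\ne\varnothing),&
 \partial[T,\varnothing,\omega]&:=[T,\omega].
\end{align*}
The map $\partial$ is well defined because $w_u\wedge w_u=0$. It preserves
degrees and commutes with $d$. Moreover $\partial^2=0$. On $P_j$ with
$j\geqslant2$ this follows from anticommutativity, and on $P_1$ it holds
because $w_u\in W_T$ for $u\in T$. We need one exactness statement for each of
the two maps.

\begin{lemma}\label{lem:d}
Each $P_j$ is a $p$-complex. It is $(n+j)$-exact for $0\leqslant j\leqslant e$,
and $(r-e)$-exact for $j=-1$.
\end{lemma}

\begin{proof}
For $j\geqslant0$, group the summands according to $U$. This shows that $P_j$
is a direct sum of copies of the complexes $A(X\setminus U)$, $|U|=j$, with
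degrees raised by $j$. By Proposition~\ref{prop:exact}(iii) it is
$(n-j+2j)$-exact.

As a quotient of $P_0$, the space $P_{-1}$ is a $p$-complex. We prove its
exactness by induction on $n$, for all spanning families. If the family is a
basis, then $P_{-1}$ has the basis $[T,w_K]$, where $K\in\binom Xe$ and
$T\subseteq X\setminus K$. Hence $P_{-1}\cong\bigoplus_KA(X\setminus K)$,
which is $(r-e)$-exact.

Otherwise choose $x$ such that the vectors indexed by $X\setminus\{x\}$ still
span $W$. The summands with $x\in T$ form a subcomplex $L$. The quotient
$P_{-1}/L$ is the complex $P_{-1}$ of this smaller family, so it is
$(r-e)$-exact. The subcomplex $L$ is the complex $P_{-1}$ of the image of the
smaller family in $W/\F w_x$, with degrees raised by one. It is therefore
$(r-1-e+2)$-exact. Now apply Proposition~\ref{prop:exact}(i).
\end{proof}

\begin{lemma}\label{lem:partial}
If the vectors $w_x$, $x\in T$, are linearly independent, then the sequence
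\[
 0\longrightarrow P_e(T)\xrightarrow{\partial}\cdots
 \xrightarrow{\partial}P_0(T)\xrightarrow{\partial}P_{-1}(T)\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Extend $T$ to a set $I\subseteq X$ indexing a basis of $W$. As $K$ runs over
$\binom Ie$, the elements $[T,U,w_{K\setminus U}]$ with $U\subseteq K\cap T$,
together with the elements $[T,w_K]$ with $K\cap T=\varnothing$, form bases of
the terms. The map $\partial$ preserves $K$, so we may fix $K$. Put
$J=K\cap T$.

If $J=\varnothing$, the part belonging to $K$ is the isomorphism
$[T,\varnothing,w_K]\mapsto[T,w_K]$. Otherwise identify this part with the
exterior algebra of $W_J$ by
$[T,U,w_{J\setminus U}\wedge w_{K\setminus J}]\mapsto w_{J\setminus U}$. Then
$\partial$ becomes left multiplication by the nonzero vector
$v=\sum_{u\in J}w_u$. Its kernel equals its image, as one sees in a basis of
$W_J$ containing $v$.
\end{proof}

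\subsection{The cycle attached to a solution}

We return to the case of an arc. Lemma~\ref{lem:partial} then applies in every
degree at most $r$.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Consider the element
\[
 \Phi:=\sum_{T\in\binom X{r+1}}\ \sum_{U\in\binom Te}
 \lambda_T\Bigl(\prod_{u\in U}c_T(u)\Bigr)[T,U,1]
\]
of degree $r+1$ in $P_e$. The coefficient of $[R,U,1]$ in $d\Phi$ is the sum
in \eqref{eq:relations}, because the terms of that sum with $U\not\subseteq T$
vanish. Thus $d\Phi=0$. For $U'\in\binom T{e-1}$, the component of
$\partial\Phi$ indexed by $T$ and $U'$ is the class in $W/W_{U'}$ of
\[
 \lambda_T\Bigl(\prod_{u\in U'}c_T(u)\Bigr)\sum_{x\in T\setminus U'}c_T(x)w_x .
\]
This class is zero because $c_T$ is a dependency. Thus $\partial\Phi=0$.

Let $Z_j$ be the kernel of $\partial$ on $P_j$ for $j\geqslant0$, and let
$Z_{-1}:=P_{-1}$. We claim that the $p$-complex $Z_j$ is $m_j$-exact, where
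\[
 m_j:=2r+3-(e-j)p\qquad(-1\leqslant j\leqslant e).
\]
By \eqref{eq:bounds}, $m_{-1}\leqslant r-e$ and $m_j\leqslant n+j$ for
$j\geqslant0$. So each $P_j$ is $m_j$-exact by Lemma~\ref{lem:d}, and the
claim holds for $j=-1$.

Let $j\geqslant0$ and assume the claim for $j-1$. By Lemma~\ref{lem:partial},
the subcomplex $\partial P_j$ of $Z_{j-1}$ agrees with $Z_{j-1}$ in degrees at
most $r$. Since $m_{j-1}=m_j-p\leqslant2r+1$, the condition
$2a+s\leqslant m_{j-1}$ places both $f$ and its preimage in \eqref{eq:exact}
in these degrees. Hence $P_j/Z_j\cong\partial P_j$ is $(m_j-p)$-exact, and
Proposition~\ref{prop:exact}(ii) gives the claim for $j$.

In particular, $Z_e$ is $(2r+3)$-exact. Taking $a=r+1$ and $s=1$, we obtain
$\Phi=d^{p-1}\Psi$ for some $\Psi\in Z_e$ of degree $r+2-p\leqslant r$. In
that degree $\partial$ is injective on $P_e$, by Lemma~\ref{lem:partial}.
Therefore $\Psi=0$ and $\Phi=0$. Each $T$ has an $e$-subset, and $c_T$ has no
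zero on $T$, so $\lambda_T=0$.
\end{proof}

\subsection{The rank of Chowdhury's matrices}

This subsection is not used later. Let $G=(v_x)_{x\in X}$ be an arc in $\F^k$,
where $k\geqslant2$, and let $e\geqslant0$. The matrix $M_G^{\uparrow e}$ of
\cite[Definition~1.3]{Chowdhury16} has a row for each $C\in\binom X{k-1}$, and
a column for each pair $(U,S)$ of disjoint subsets of $X$ of sizes $e$ and
$k-2$. The entry is $\prod_{u\in U}\det(v_u,v_C)$ if $S\subseteq C$, and zero
otherwise. Here $v_C$ lists the vectors indexed by $C$ in increasing order. We
recover \cite[Theorem~4.4]{Fan26}, whose case $n=2k-3+e$ contains Chowdhury's
conjecture.

\begin{corollary}[Fan]
The rows of $M_G^{\uparrow e}$ are linearly independent whenever $n=|X|$
satisfies
\[
 0\leqslant n-k+1-e\leqslant\min\{k-2,\,(e+1)(p-2)\}.
\]
\end{corollary}

\begin{proof}
With $r=n-k$, the hypothesis amounts to $e\leqslant r+1$ and
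\eqref{eq:bounds}. For the dual arc of $G$ we may take
$c_T(u)=\det(v_u,v_{X\setminus T})$. Setting $T=X\setminus C$ and
$R=X\setminus S$ turns the equations for a left-kernel vector $\lambda$ into
\eqref{eq:relations}. If $e\geqslant1$, apply Theorem~\ref{thm:vanishing}. If
$e=0$, the equations say that $d$ kills $\sum_T\lambda_Tt_T\in A(X)$. By
Proposition~\ref{prop:exact}(iii) this element comes from degree $r+2-p<0$, so
it is zero.
\end{proof}

\section{The MDS bound over a finite field}\label{sec:finite}

From now on $\F=\F_q$ with $q$ odd. We exhibit a nonzero solution of
\eqref{eq:relations} and compare it with Theorem~\ref{thm:vanishing}. The
lemma is an explicit dual version of the equations of Ball and Chowdhury
\cite[Section~3]{Ball18}. Its proof uses Segre's device of multiplying all the
nonzero elements of the field \cite{Segre55}.

\begin{lemma}\label{lem:solution}
Let $(w_x)_{x\in X}$ be an arc in $\F_q^r$, where $q/2<r\leqslant q-1$, and
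put $e:=2r+1-q$. Normalize $c_T$ by Cramer's rule, so that
$c_T(u)=\pm\det(w_x:x\in T\setminus\{u\})$ for $u\in T$. Then the nonzero
scalars
\[
 \lambda_T:=\prod_{u\in T}c_T(u)^{-2}
\]
satisfy \eqref{eq:relations}.
\end{lemma}

\begin{proof}
Fix $R\in\binom X{r+2}$ and $U\in\binom Re$. The dual of the arc
$(w_x)_{x\in R}$ is an arc $(z_x)_{x\in R}$ in $\F_q^2$. Add vectors $z_y$,
indexed by a new set $Y$ of size $q-r-1$, so that $\Omega:=R\sqcup Y$ indexes
one nonzero vector on each line through the origin. Put
$\delta(x,u):=\det(z_x,z_u)$ for $x,u\in\Omega$.

The nonzero product $\pi:=\prod_{u\in\Omega\setminus\{x\}}\delta(x,u)$ does
not depend on $x$. Indeed, let $x'\ne x$. As $u$ runs over
$\Omega\setminus\{x,x'\}$, the ratio $\delta(x,u)/\delta(x',u)$ takes each
value in $\F_q^\times$ once. These values have product $-1$, and the remaining
ratio $\delta(x,x')/\delta(x',x)$ is also $-1$.

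For $x\in R$, the function $u\mapsto\delta(x,u)$ on $R$ is a nonzero
dependency of $(w_u)_{u\in R}$ that vanishes at $x$. Hence
$c_{R\setminus\{x\}}(u)=\gamma_x\delta(x,u)$ for $u\in R$, with
$\gamma_x\ne0$. Our normalization gives
$c_{R\setminus\{x\}}(u)=\pm c_{R\setminus\{u\}}(x)$, so
$\gamma_x=\pm\gamma_u$. Since $e$ is even, $\gamma:=\gamma_x^{e-2(r+1)}$ does
not depend on $x$. The term of \eqref{eq:relations} with $T=R\setminus\{x\}$
is therefore
\[
 \gamma\prod_{u\in U}\delta(x,u)\prod_{u\in R\setminus\{x\}}\delta(x,u)^{-2}
 =\gamma\pi^{-2}\psi(z_x),
 \qquad
 \psi(z):=\prod_{u\in U}\det(z,z_u)\prod_{y\in Y}\det(z,z_y)^2 .
\]

The binary form $\psi$ has degree $e+2(q-r-1)=q-1$, so it is constant on the
nonzero multiples of any vector. It vanishes at $0$ and at $z_y$ for $y\in Y$.
Consequently
\[
 (q-1)\sum_{x\in R}\psi(z_x)=\sum_{z\in\F_q^2}\psi(z)=0 .
\]
The last equality holds because every monomial of $\psi$ has an exponent
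smaller than $q-1$, and $\sum_{\alpha\in\F_q}\alpha^i=0$ for
$0\leqslant i<q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $B(p,q)\leqslant q$, since $(p-1)q\geqslant(p-1)p>4p-7$. Hence
$2\leqslant k\leqslant q$. The normal rational curve, given by
$(1,\alpha,\ldots,\alpha^{k-1})$ for $\alpha\in\F_q$ and by $(0,\ldots,0,1)$,
is an arc of size $q+1$.

Suppose that a larger arc exists. Deleting vectors and taking the dual, we
obtain arcs of size $n=q+2$ in both dimensions $k$ and $q+2-k$. Let $\kappa$
be the smaller of these dimensions and $r$ the larger. Then
$2\leqslant\kappa\leqslant B(p,q)$. Also $\kappa\ne2$, because $\F_q^2$ has
only $q+1$ lines through the origin. Thus $q/2<r\leqslant q-1$, and
\[
 e:=2r+1-q=q-2\kappa+5
\]
satisfies $1\leqslant e\leqslant r$. The first inequality in \eqref{eq:bounds}
is an equality. The second holds because
\[
 r-e+(e+1)p-(2r+3)=(p-2)q+6p-10-(2p-3)\kappa\geqslant0 .
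\]
For the arc of dimension $r$, Theorem~\ref{thm:vanishing} now says that
\eqref{eq:relations} has only the zero solution. This contradicts
Lemma~\ref{lem:solution}.
\end{proof}

\noindent\textbf{AI disclosure.}
This paper was written by Claude, an AI model made by Anthropic. No step of
the proof relies on machine computation.

\end{document}
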